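\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A classification of symmetric $6\times 6$ complex Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matolcsi and Sz\"oll\H{o}si determined the dephased, symmetric complex
Hadamard matrices of order $6$ with real diagonal, and found a
one-parameter family with non-real diagonal. We classify \emph{all}
symmetric complex Hadamard matrices of order $6$. Each of them is
equivalent to Tao's matrix $S_6$ or to a member of one explicit
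two-parameter family, and no limits have to be added. We also show that
the dephased symmetric matrices form a compact analytic surface together
with finitely many isolated points. A generic point of this surface lies
outside Karlsson's three-parameter family.
\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification.} Primary 05B20,
secondary 15B34.

{\bf Keywords and phrases.} {\it Complex Hadamard matrices, symmetric
matrices}

\section{Introduction}

The names $F_6$, $D_6$, $S_6$ and $F_6^{(2)}$ are those of the catalogue
\cite{TZ}. We write $\omega=e^{2\pi\ii/3}$.

Complex Hadamard matrices describe orthogonal pairs of maximal Abelian
$\ast$-subalgebras and pairs of mutually unbiased bases. Haagerup
\cite{Ha} classified them up to order $5$. In order $6$ the first
results assumed some symmetry. The self-adjoint matrices were determined
in \cite{BN}. Matolcsi and Sz\"oll\H{o}si \cite{MS} proved that a
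dephased symmetric matrix \emph{with real diagonal} is equivalent to
$S_6$ or $D_6$. They also constructed a symmetric one-parameter family
$M_6(x)$ joining $F_6$ to $D_6$, asked whether it admits further
parameters, and left the general symmetric case open.

Much has been learned since. Karlsson \cite{Ka} showed that the matrices
with a $2\times2$ Hadamard submatrix form a three-parameter family
$K_6^{(3)}$, which contains $M_6(x)$. Sz\"oll\H{o}si \cite{Sz} proposed
to build a matrix from a $3\times3$ corner, and Bondal and Zhdanovskiy
\cite{BZ} proved that a four-dimensional family exists. Recently
C\'ardenes Wuttig and Tindall \cite{CT1} proved that every matrix of
order $6$ can be recovered from a suitable corner. In \cite{CT2} they
showed that, apart from $F_6$ and $S_6$, one can use a corner at which a
certain discriminant is positive. They deduced that the equivalence
classes other than that of $S_6$ form a connected space, and classified
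the mutually unbiased bases of $\Co^6$.

These results do not say which matrices are symmetric, and as far as we
know this question has remained open. In a symmetric matrix other than
$S_6$ the discriminant vanishes at \emph{every} principal corner, and
there the reconstruction can break down. We show that it can be carried
out at some principal corner, with a single exception coming from the
conference matrix. This leads to a \emph{complete classification of the
symmetric matrices, with no condition on the diagonal}. Our proof uses
the results of \cite{CT2} collected in Theorem \ref{ct}, and needs no
computer calculation beyond them.

As usual, a matrix is \emph{dephased} if its first row and column
consist of $1$'s, and $H$ is \emph{equivalent} to $P_1HP_2$ for unitary
monomial matrices $P_1,P_2$. For symmetric matrices we also use the finer
relation of \emph{congruence}, $H\mapsto PHP^T$ with $P$ unitary and
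monomial. Every symmetric Hadamard matrix is congruent to a dephased one,
and to one with $1$'s on the diagonal. It is of \emph{conference type} if
$h_{jk}^2=-h_{jj}h_{kk}$ for all $j\ne k$. This means that it is
congruent to $I+\ii Q$ with $Q$ a real symmetric conference matrix.
Section \ref{sec2} contains the classification. In Section \ref{sec3} we
show that the resulting family is a smooth surface, of which $K_6^{(3)}$
contains only a nowhere dense part.

\section{Symmetric matrices with arbitrary diagonal}\label{sec2}

Call a matrix \emph{unimodular} if all its entries have modulus $1$. We
split a matrix of order $6$ into $3\times3$ blocks,
\begin{equation}\label{blocks}
H=\begin{bmatrix}A&B\\ C&D\end{bmatrix}.
\end{equation}
If $B$ is invertible, then $HH^*=6I$ is equivalent to
\begin{equation}\label{gram}
AA^*+BB^*=A^*A+C^*C=6I,\qquad D=-CA^*(B^*)^{-1}.
\end{equation}
Following \cite{CT2}, put
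\[
\Psi(B)=\frac{\per B\,(\det B)^2}{\prod_{i,j}b_{ij}} .
\]
This number is invariant under equivalence and transposition. We recall
the following facts from \cite[Theorem 1 and the discussion preceding
it]{CT2}.

\begin{theorem}[C\'ardenes Wuttig and Tindall]\label{ct}
Let $H$ be as in \eqref{blocks}.
\begin{itemize}
\item[(a)] If $A,B,C$ are unimodular, \eqref{gram} holds, and
$\Psi(C)=\ov{\Psi(B)}\notin\R$, then $D$ is unimodular.
\item[(b)] If $H$ is Hadamard, not equivalent to $S_6$, and
$\Psi(B)\notin\R$, then $\Psi(C)=\ov{\Psi(B)}$.
\item[(c)] If $H$ is Hadamard and not equivalent to $F_6$, then $\Psi$
is non-real on some $3\times3$ submatrix.
\item[(d)] If $H$ is Hadamard and has a $3\times3$ Hadamard submatrix,
then it is equivalent to $S_6$, or to a member of $F_6^{(2)}$ or of its
transpose.
\end{itemize}
\end{theorem}

Some notation is needed. Let $X$ be a Hermitian $3\times3$ matrix with
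zero diagonal. For $\{i,k,l\}=\{1,2,3\}$ put
\begin{gather*}
x_i=|X_{kl}|^2,\qquad n=9-x_1-x_2-x_3,\qquad
u=(x_1-1)(x_2-1)(x_3-1),\\
R=\re(X_{12}X_{23}X_{31}),\qquad G=n+2R,\qquad E=3n+2R,\\
N_i=(x_i-3)X_{ik}X_{il}-X_{ik}^2X_{kl}-X_{il}^2X_{lk}.
\end{gather*}
For $\kappa\in\Co$, the pair $(X,\kappa)$ is \emph{admissible} if
\begin{equation}\label{adm}
n>0,\qquad |\kappa|^2=G,\qquad 2E\re\kappa=u+(n+6)G+4n-8 .
\end{equation}
In this case $E=G+2n>0$. Moreover $3I+X$ is positive definite, since the
elementary symmetric functions of its eigenvalues are $9$, $18+n$ and
$E$. An admissible pair is \emph{regular} if the three numbers
\[
\delta_i=E-(9-x_i)\ov\kappa
\]
are non-zero, which is automatic for $\kappa\notin\R$. To a regular pair
we attach the cubic form
\begin{equation}\label{cubic}
F_{X,\kappa}(t)=\sum_{i=1}^3\frac{N_i}{\delta_i}\,
t_i^2\,(t_i+X_{ki}t_k+X_{li}t_l)+\kappa\, t_1t_2t_3 .
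\end{equation}

We can now define the family. For $|a|=|b|=|c|=1$ let
\begin{equation}\label{corner}
A=\begin{bmatrix}1&c&b\\ c&1&a\\ b&a&1\end{bmatrix},
\qquad X=3I-A\ov A .
\end{equation}
Call $(a,b,c,g)$ a \emph{parameter} if $g$ is real and $(X,g)$ is a
regular admissible pair. Explicitly, this means that $n>0$ and
\begin{equation}\label{param}
g^2=n+2R,\qquad u=(g-2)^2(2g+2-n),\qquad g^2+2n\ne(9-x_i)g
\end{equation}
for $i=1,2,3$. Thus four real variables are subject to two equations. We
will see that $F_{X,g}$ is then a constant multiple of
$\prod_j(b_{1j}t_1+b_{2j}t_2+b_{3j}t_3)$ for a unimodular matrix $B$. Put
\begin{equation}\label{fam}
H(a,b,c,g)=\begin{bmatrix}A&B\\
B^T&-B^T\ov A\,(6I-A\ov A)^{-1}B\end{bmatrix}.
\end{equation}
The order and the phases of the columns of $B$ affect this matrix only by
a congruence. The classification reads as follows.

\begin{theorem}\label{main}
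\begin{itemize}
\item[(a)] For every parameter, $H(a,b,c,g)$ is a symmetric complex
Hadamard matrix.
\item[(b)] Every symmetric complex Hadamard matrix of order $6$ is
equivalent to $S_6$, or is of conference type, or is congruent to some
$H(a,b,c,g)$.
\item[(c)] A complex Hadamard matrix of order $6$ is equivalent to a
symmetric one if and only if it is equivalent to $S_6$ or to some
$H(a,b,c,g)$.
\end{itemize}
\end{theorem}

The first three lemmas concern the reconstruction from a corner. For
non-real $\Psi(B)$ such a reconstruction is given in \cite{CT2}. We give
proofs because we need formulas that remain valid for real $\Psi(B)$.
The symmetry of $u$ under transposition goes back to the work of Bondal
and Zhdanovskiy (cf.\ \cite{BZ}).

\begin{lemma}\label{inv}
Let $B$ be a unimodular $3\times3$ matrix and $X=BB^*-3I$.
\begin{itemize}
\item[(a)] We have $|\per B|^2=G$, $|\det B|^2=E$ and
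$2\re\Psi(B)=u+(n+6)G+4n-8$. The numbers $n,R,u$ are the same for $B$ and
$B^T$, and $u=0$ if and only if $B$ has a $2\times2$ Hadamard submatrix.
If $G=E=0$, then two rows or two columns of $B$ are proportional.
\item[(b)] Let $n>0$ and $\kappa=\kappa(B):=\Psi(B)/E$. Then
$(X,\kappa)$ is admissible. Let $r_i$ be the product of the entries in
row $i$. Then
\[
\rho_i:=\frac{r_i(\det B)^2}{E\,r_1r_2r_3}
\quad\text{satisfies}\quad \rho_i\delta_i=N_i .
\]
If $(X,\kappa)$ is regular, then $F_{X,\kappa}$ is a non-zero multiple of
$F_B:=\prod_j(b_{1j}t_1+b_{2j}t_2+b_{3j}t_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiply $B$ by a scalar so that $r_1r_2r_3=1$. Let $p_1,p_2,p_3$ and
$q_1,q_2,q_3$ be the products of the entries along the even and the odd
transversals. Put $\lambda=\sum p_i$ and $\mu=\sum q_j$, so that
$P=\lambda+\mu$ is the permanent and $\Delta=\lambda-\mu$ is the
determinant. Each even transversal meets each odd one in one position,
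and $p_i/q_j$ is the cross-ratio of the complementary $2\times2$
submatrix. For numbers $v_j$ of modulus one,
\[
|v_1+v_2+v_3|^2=3+2\sum_{j<k}\re\frac{v_j}{v_k}
=1+\frac{\prod_{j<k}(v_j+v_k)}{v_1v_2v_3}.
\]
Applying this to the entrywise ratios of two rows we get
\[
n=-2\re(\lambda\ov\mu),\qquad u=\prod_{i,j}(p_i+q_j).
\]
Also $|\Delta|^2=\det(3I+X)=E$, hence $|P|^2=E-2n=G$. The assertions on
$B^T$ and on $u=0$ follow.

Since $p_i^3=\lambda p_i^2-\ov\lambda p_i+1$, we have
$\prod_j(p_i+q_j)=Pp_i^2-\ov\Delta p_i+2$. Multiply over $i$, using that
the elementary symmetric functions of the $p_i$ are
$\lambda,\ov\lambda,1$. The result is
\[
u=8+2\re(P\Delta^2)+\tfrac12G(G-E)-4G-2E ,
\]
which is the formula for $\re\Psi(B)$.

If $G=E=0$, then $\lambda=\mu=0$, so the $p_i$ and the $q_j$ both run
through the cube roots of unity. The three equalities $p_i=q_j$ belong to
three positions of which no two lie on a common transversal. These
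positions fill a row or a column, and their complementary minors vanish.

(b) Admissibility follows from (a), and $|\rho_i|=1$. Let
$\tau=\sum_jb_{1j}^2/(b_{2j}b_{3j})$. From
$\per B=r_1(X_{21}X_{31}-\ov\tau)$ we obtain
$\tau=X_{12}X_{13}-\rho_1\ov\kappa$. Furthermore
\begin{align*}
E\rho_1&=\det\Big(B\operatorname{diag}\Big(\frac1{b_{2j}b_{3j}}\Big)B^T\Big)
=\det\begin{bmatrix}\tau&X_{13}&X_{12}\\ X_{13}&X_{23}&3\\
X_{12}&3&X_{32}\end{bmatrix}\\
&=(x_1-9)\tau+6X_{12}X_{13}-X_{12}^2X_{23}-X_{13}^2X_{32}.
\end{align*}
Eliminating $\tau$ gives $\rho_1\delta_1=N_1$, and the other indices are
analogous. The last assertion follows from
\begin{equation}\label{FB}
F_B=\sum_ir_it_i^2(t_i+X_{ki}t_k+X_{li}t_l)+(\per B)\,t_1t_2t_3 .
\end{equation}
\end{proof}

In particular, a regular pair determines $B$ up to the order and the
phases of its columns. This also holds to first order. Keep the first row
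of $B$ equal to $(1,1,1)$, and let a dot denote a first-order variation.
At a regular pair,
\begin{equation}\label{first}
\dot X=0\ \text{ and }\ \dot\kappa=0\quad\text{imply}\quad\dot B=0 .
\end{equation}
Indeed, $F_B=\ell_1\ell_2\ell_3$ is then stationary. Its linear factors
are pairwise non-proportional, so $\ell_j$ divides $\dot\ell_j$, and the
normalization gives $\dot\ell_j=0$.

If $\kappa\notin\R$, then $\dot X=0$ implies $\dot\kappa=0$ by
\eqref{adm}. In that case $B\mapsto X$ is a local analytic diffeomorphism
between spaces of real dimension $6$.

\begin{lemma}\label{exist}
Every regular admissible pair $(X,\kappa)$ comes from a unimodular matrix
$B$ as in Lemma \ref{inv}(b).
\end{lemma}

\begin{proof}
Let $B_0$ have $1$ on the diagonal and $\ii$ elsewhere. Then
$\Psi(B_0)=56-8\ii$. Both $B_0$ and $\ov{B_0}$ give the matrix $X_0$
whose off-diagonal entries are all $1$. By the preceding remark, the
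lemma holds for all $X$ near $X_0$, with both of the two conjugate values
of $\kappa$.

Let $f$ be a polynomial in the entries of $X$ and in $\kappa$,
$\ov\kappa$, $1/E$, $1/\delta_i$, $1/\ov{\delta_i}$. By \eqref{adm},
$\re\kappa$ and $(\im\kappa)^2$ are rational functions of $X$. So on
regular admissible pairs
\begin{equation}\label{split}
f=f_0(X)+f_1(X)\im\kappa ,
\end{equation}
where $f_0,f_1$ are rational, and their denominators are products of $E$
and the polynomials $|\delta_i|^2$. If $f$ vanishes near $X_0$ for both
signs of $\im\kappa$, then $f_0=f_1=0$. Hence $f$ vanishes on all regular
admissible pairs.

This principle shows first that $|N_i|=|\delta_i|$. The products of three
linear forms are a Zariski closed set of cubics, so it also shows that
$F_{X,\kappa}=(N_1/\delta_1)F_B$ for a complex matrix $B$ with first row
$(1,1,1)$. The entries of $B$ are non-zero, as $|r_2|=|r_3|=1$.

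By the fundamental theorem on multisymmetric polynomials, a Laurent
polynomial in the entries of $B$ which is symmetric in the columns is a
polynomial in the coefficients of $F_B$ and in $1/r_2,1/r_3$. Therefore
the principle applies again. It gives $\Psi(B)=E\kappa$ and $F_{B'}=F_B$,
where $B'$ has entries $1/\ov{b_{ij}}$.

Let $b_j$, $b_j'$ be the columns of $B$, $B'$. Comparing coefficients in
\eqref{cubic} and $F_B$ we find $3I+X=\sum_jb_j(b_j')^*$. The involution
$b_j\mapsto b_j'$ permutes the columns of $B$. If it exchanged two of
them, say the last two, then
$3I+X=b_1b_1^*+b_2b_3^*+b_3b_2^*$. This form vanishes on a non-zero
vector orthogonal to $b_1$ and $b_2$, contradicting positive
definiteness. So $B'=B$, that is, $B$ is unimodular.
\end{proof}

\begin{lemma}\label{complete}
Let $A$ be unimodular, $X=3I-AA^*$ and $X'=3I-A^T\ov A$. Suppose that
$(X,\kappa)$ and $(X',\ov\kappa)$ are regular admissible pairs, and let
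$B$ and $C^T$ be the corresponding unimodular matrices. Then the matrix
$D$ in \eqref{gram} is unimodular.
\end{lemma}

\begin{proof}
By Lemma \ref{inv}(a), $X$ and $X'$ have the same $n,R,u$. We have
$D=-CA^*(3I+X)^{-1}B$. The quantity $f=\sum_{j,k}(|d_{jk}|^2-1)^2$ is
symmetric in the columns of $B$ and in the rows of $C$, and does not
depend on their phases. As in the previous proof,
$f=f_0(A)+f_1(A)\im\kappa$. Here $f_0,f_1$ are quotients of trigonometric
polynomials whose denominators do not vanish under our hypotheses.

Let $A_0$ have $-1$ on the diagonal and $1$ elsewhere, so that
$X=X'=X_0$. For $A$ near $A_0$, Theorem \ref{ct}(a) gives $f=0$ for both
non-real values of $\kappa$. Hence $f_0=f_1=0$ identically.
\end{proof}

We turn to symmetric matrices, and dispose of the Fourier families first.

\begin{lemma}\label{fourier}
Let $H$ be a symmetric complex Hadamard matrix of order $6$, not
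equivalent to $S_6$. Suppose that $H$ has a $3\times3$ Hadamard
submatrix, or two rows which are proportional on three columns. Then $H$
is congruent to $F_6$ or $\ov{F_6}$. Both of these are congruent to
matrices of the form \eqref{fam}.
\end{lemma}

\begin{proof}
In the second case an equivalence turns the two rows into
$(1,1,1,1,1,1)$ and $(1,1,1,-1,-1,-1)$. On the first three columns every
other row is proportional to $(1,\omega,\omega^2)$ or
$(1,\omega^2,\omega)$. Both occur, since these columns are independent.
So there is a $3\times3$ Hadamard submatrix in either case.

By Theorem \ref{ct}(d) and symmetry, $H$ is equivalent to
\[
\begin{bmatrix}F_3&\Lambda F_3\\ F_3&-\Lambda F_3\end{bmatrix},
\qquad \Lambda=\operatorname{diag}(1,\lambda_1,\lambda_2),
\]
and to its transpose. The ratio of the first and fourth rows takes only
two opposite values, so the same holds for some two columns. They must
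belong to different halves, and this forces $\lambda_j=\pm\omega^{kj}$
for some $k$. Hence $H$ is equivalent to $F_2\otimes F_3$, that is, to
$F_6$.

Dephase $H$ by a congruence. Its rows then form a cyclic group under
entrywise multiplication. Label them by $0,\dots,5$ so that row $j$ is
the $j$th power of row $1$. Symmetry gives $h_{jk}=h_{11}^{jk}$, so $H$
is $F_6$ or $\ov{F_6}$.

For the leading corner of either matrix the $x_i$ are $4,0,4$. So $n=1$,
$R=0$, $u=-9$, and \eqref{adm} gives $\kappa(B)=-1$. This pair is
regular, and Lemma \ref{inv}(b) and \eqref{gram} finish the proof.
\end{proof}

In the next two lemmas $H$ is a symmetric Hadamard matrix with $1$'s on
the diagonal, equivalent to neither $S_6$ nor $F_6$. Any \emph{triple} of
indices can be moved to the front by a congruence. It then gives a corner
\eqref{corner} and a block $B$ with $BB^*=3I+X$. We have
$2n=|\per A|^2+|\per B|^2$, so Lemmas \ref{inv}(a) and \ref{fourier} show
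that $n>0$ and $X\ne0$.

Since $C=B^T$, Theorem \ref{ct}(b) shows that $g=\kappa(B)$ is
\emph{real}. The complementary triple has the block $B^T$, and so has the
same $g$. We call the triple \emph{regular} if $(X,g)$ is regular. Our
task is to find a regular triple.

Write $a=e^{\ii\alpha}$, $b=e^{\ii\beta}$, $c=e^{\ii\gamma}$. Then
\[
-X_{23}=2\cos\alpha+c\ov b,\quad -X_{31}=2\cos\beta+a\ov c,\quad
-X_{12}=2\cos\gamma+b\ov a ,
\]
and therefore
\begin{align}
x_1-1&=4\cos\alpha\,(\cos\alpha+\cos(\beta-\gamma)),\label{x1}\\
x_1-x_2&=-4\sin(\alpha-\beta)\,(\sin(\alpha+\beta)+\sin\gamma).\notag
\end{align}
Consequently
\begin{align}
x_1=1&\iff a^2=-1\ \text{ or }\ b=-ac\ \text{ or }\ c=-ab,\label{one}\\
x_1=x_2&\iff a^2=b^2\ \text{ or }\ abc=1\ \text{ or }\ c=-ab,\label{equal}
\end{align}
and similarly for the other indices. We are free to relabel the triple.
We may also change the sign of a row and of the corresponding column,
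which changes the signs of two of $a,b,c$.

\begin{lemma}\label{types}
Up to these operations, a triple which is not regular is of one of the
following types.
\begin{itemize}
\item[(I)] $x_2=x_3=1\le x_1$, $R=(x_1-3)/2$ and $g=2$. Either
$a^2=b^2=c^2=-1$, or else $a=-bc$ and $2|\sin\beta\sin\gamma|=1$. In the
latter case $\max(\cos^2\beta,\cos^2\gamma)\ge\frac12$. If $x_1>1$, the
three ratios $b_{2j}/b_{3j}$ are $X_{21}X_{13},p,p$, where
$p=-\operatorname{sign}\cos\alpha$.
\item[(II)] $x_1=x_2=x_3>1$, and the largest of $2\cos^2\alpha$,
$2\cos^2\beta$, $2\cos^2\gamma$ exceeds both $x_1-1$ and $\frac23$.
\item[(III)] $a=b$, $0<|\cos\gamma|<1/\sqrt3$ and $g=2-2\cos\gamma$.
Moreover $x_1=x_2<1$ and $x_3=(1+2\cos\gamma)^2\notin\{x_1,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\delta_1=0$. Then $g=E/(9-x_1)>0$, and $N_1=0$ by Lemma
\ref{inv}(b). Multiply $N_1$ by $X_{21}X_{31}$ and put
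$J=X_{12}X_{23}X_{31}$. We get
\begin{equation}\label{J}
(x_1-3)x_2x_3=x_3J+x_2\ov J .
\end{equation}
If $x_2=x_3=z$, then $2R=(x_1-3)z$. It follows that $E=(9-x_1)(3-z)$,
$g=3-z$, and
\[
0=g^2-G=(z-1)(z-x_1).
\]
So there are three cases.

CASE[1]: $x_2=x_3=1$. Here $g=2$ and $R=(x_1-3)/2$. The latter says that
$|X_{23}-\theta|=2$, where $\theta=X_{21}X_{13}$ has modulus one. In
particular $x_1\ge1$.

If $b=-ac$ or $c=-ab$, then $x_1=1$ by \eqref{one}, and we may relabel so
that $a=-bc$. By \eqref{one} for $x_2$ and $x_3$, it remains to consider
$b^2=c^2=-1$ and $a=-bc$.

In the first situation take $b=c=\ii$ and put $r=1+2\cos\alpha$. Then
$x_1=r^2$ and $R=-r$, so $r^2+2r-3=0$. Thus $r=1$ and $a^2=-1$.

If $a=-bc$, then $X_{12}=-c$, $X_{31}=-\ov b$ and $\theta=b\ov c$. Hence
$X_{23}=\theta+2p$ with
\[
p=-\cos\alpha-\cos(\beta-\gamma)=-2\sin\beta\sin\gamma .
\]
So $p=\pm1$, and $x_1-1=-4p\cos\alpha$ by \eqref{x1}.

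Suppose that $x_1>1$. Rephase the rows of $B$ so that $X_{12}=X_{13}=1$.
Then $X_{23}=1+2q$ with $q=p\ov\theta$, and
\[
N_2=\ov{N_3}=-4(1+q)^2,\qquad \delta_2=\delta_3=2-2x_1\ne0 .
\]
By Lemma \ref{inv}(b), the three ratios $b_{2j}/b_{3j}$ have product
$\rho_2/\rho_3=q^2$. Their sum is $1+2q$. Three numbers of modulus one
are determined by their sum and product, so the ratios are $1,q,q$.
Before rephasing they were $\theta,p,p$. This is type (I).

CASE[2]: $x_1=x_2=x_3=z\ne1$. Here $0<z<3$, and $R^2\le z^3$ forces
$z>1$. Then $R^2<z^3$, so $J$ is not real. If $a=\pm b$ then $J$ is real,
so $a^2,b^2,c^2$ are distinct. By \eqref{one} and \eqref{equal},
$abc=1$.

Put $\sigma=a^2+b^2+c^2$. Adding the three formulas \eqref{x1} gives
$\re\sigma=(z-3)/2$. By Lemma \ref{inv}(a) applied to $A$,
\[
|3+\sigma|^2=|\per A|^2=n-2R=9-z^2 .
\]
Thus $|\sigma|^2=9-3z-z^2$, and $|\sigma|\ge|\re\sigma|$ gives
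$z\le9/5$. The mean of $2\cos^2\alpha$, $2\cos^2\beta$, $2\cos^2\gamma$
is $(z+3)/6$, which is at least $z-1$ and at least $2/3$. The three
numbers are not all equal, because $a^2,b^2,c^2$ are distinct. This is
type (II).

CASE[3]: $x_2\ne x_3$. If $x_2x_3=0$, then $N_1=0$ gives $x_1=0$. Then
$g=n/3$ and $G=n$, so $n=9$ and $X=0$, which is excluded. Hence
$x_2x_3>0$. By \eqref{J}, $J=R$ is real. As $R^2=x_1x_2x_3$, the same
equation shows that $x_1\ne3$. With $y=(x_2+x_3)/(x_1-3)$ we obtain
\[
x_2x_3=x_1y^2,\qquad R=x_1y,\qquad g=3+y,\qquad
0=g^2-G=x_1+y^2-x_2-x_3 .
\]
So we may assume $x_2=x_1$ and $x_3=y^2$, and then
$x_1(y-1)=y(y+3)$. Since $0<x_1<9$ and $x_2\ne x_3$, we have $-3<y<0$ and
$y\ne-1$. Therefore $x_1=1-(1+y)^2/(1-y)<1$.

In \eqref{equal}, the alternative $c=-ab$ would give $x_1=1$, and $abc=1$
would give $x_2=x_3$. So we may take $a=b$. Then $X_{31}=\ov{X_{23}}$ and
$R=-x_1(1+2\cos\gamma)$, whence $y=-1-2\cos\gamma$. In particular
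$\cos\gamma>-\frac12$ and $\cos\gamma\ne0$. Finally
\[
\Big(1-\frac{2\cos^2\gamma}{1+\cos\gamma}\Big)^{1/2}
=|X_{23}|=|a+\ov a(1+c)|\ge\sqrt{2+2\cos\gamma}-1 .
\]
For positive $\cos\gamma$ the left side is decreasing and the right side
is increasing in $\cos\gamma$. At $\cos\gamma=1/\sqrt3$ they are
$0.759\ldots$ and $0.776\ldots$, so $\cos\gamma<1/\sqrt3$. This is type
(III).
\end{proof}

The decisive step is that these three types cannot fill a whole matrix.

\begin{lemma}\label{regular}
If $H$ is not of conference type, then it has a regular triple.
\end{lemma}

\begin{proof}
Suppose that all twenty triples are of the types in Lemma \ref{types}.
Let $e=\{j,k\}$ be a pair of indices, and change signs so that
$m_e:=\re h_{jk}\ge0$. For $l\notin e$ put $v_l=h_{jl}/h_{kl}$, and let
$x_e^l$ be the number $|X_{jk}|^2$ in the triple $e\cup\{l\}$. The
orthogonality of rows $j,k$ and \eqref{x1} give
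\begin{equation}\label{edge}
\sum_lv_l=-2m_e,\qquad x_e^l-1=4m_e(m_e+\re v_l),\qquad
\sum_l(x_e^l-1)=8m_e^2 .
\end{equation}

Choose $e$ so that $m=m_e$ is maximal. Then $m>0$, as $H$ is not of
conference type. By \eqref{edge} there is an index $l$ with
$x_e^l-1\ge2m^2$. By maximality, $e\cup\{l\}$ is not of type (II).

Suppose that it is of type (I). Then $e$ carries the entry $a$ and
$x_1>1$. So $m\ge1/\sqrt2$, and $v_{l'}=-1$ for some $l'$. In the triple
$e\cup\{l'\}$ we have $x_e^{l'}-1=4m(m-1)\le0$, and the two entries not
belonging to $e$ have equal squares. We check that this triple has none
of the three types.
\begin{itemize}
\item It is not of type (II), since $x_e^{l'}\le1$.
\item In type (III), $e$ could not carry the entry $c$, as
$m>1/\sqrt3$. So all three entries would have equal squares. Then
$x_1=x_2=x_3$ by \eqref{equal}, a contradiction.
\item In type (I) all $x_i\ge1$, so $m=1$. The entries would be
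$1,b,-b$, which gives $x_1=x_2=x_3=1$ and $R=1$. But type (I) requires
$R=-1$.
\end{itemize}

Hence $e\cup\{l\}$ is of type (III), and $e$ carries its entry $c$.
Therefore $m<1/\sqrt3$. It follows that $H$ has no triple of type (II),
and that $a^2=b^2=c^2=-1$ in every triple of type (I).

Suppose that $m_f=0$ for some pair $f$. Then $x_f^l=1$ for all $l$ by
\eqref{edge}, so all triples containing $f$ are of type (I). Thus
$m_{f'}=0$ for every pair $f'$ meeting $f$, and by repetition for every
pair. This contradicts $m>0$. So $m_f>0$ for all $f$, and all twenty
triples are of type (III).

We now count the triples with $g<2$, that is, with $\cos\gamma>0$. These
are the triples containing a pair $f$ with $x_f^l>1$. Each contains
exactly one such pair, and $v_l=1$ for it. Conversely, by \eqref{edge}
every pair $f$ has an index $l$ with $x_f^l>1$. It cannot have two,
because the remaining two $v$'s would have sum $-2-2m_f<-2$. So exactly
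$\binom62=15$ triples have $g<2$. But complementary triples have the same
$g$, so this number is even. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Lemma \ref{exist} provides $B$. As $A$ is symmetric and $g$ is real,
Lemma \ref{complete} applies with $X'=X$ and $C=B^T$. The resulting
Hadamard matrix is \eqref{fam}. It is symmetric because
$\ov A(6I-A\ov A)^{-1}$ is symmetric.

(b) By Lemma \ref{fourier} we may assume that $H$ is equivalent to
neither $S_6$ nor $F_6$. If it is not of conference type, Lemma
\ref{regular} gives a regular triple, and so a parameter $(a,b,c,g)$. By
Lemma \ref{inv}(b) and \eqref{gram}, $H$ is congruent to $H(a,b,c,g)$.

(c) A dephased matrix of conference type has diagonal
$(1,-1,\dots,-1)$, so it is equivalent to $D_6$ by \cite[Lemma 2.4]{MS}.
The limit matrix displayed after \cite[Observation 3.4]{MS} is a
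dephased symmetric form of $D_6$ with diagonal
$(1,-1,-1,-1,-\ii,-\ii)$. It is not of conference type, so by (b) it is
congruent to some $H(a,b,c,g)$. The rest follows from (a), (b) and the
symmetry of $S_6$.
\end{proof}

\section{A surface of symmetric $6\times 6$ complex Hadamard
matrices}\label{sec3}

We now justify calling \eqref{fam} a two-parameter family. Let $\M$ be
the set of dephased complex Hadamard matrices of order $6$ which are not
equivalent to $S_6$. We use two facts from \cite{TZ}: the matrix $S_6$ is
isolated, and $F_6$ has defect $4$. The following lemma is an analytic
version of the local charts of \cite{CT2}.

\begin{lemma}\label{manifold}
$\M$ is a compact real-analytic manifold of dimension $4$.
\end{lemma}

\begin{proof}
Compactness holds because $S_6$ is isolated. Permuting rows and columns
and dephasing again is an analytic operation which preserves $\M$. So if
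$H\in\M$ is not equivalent to $F_6$, we may assume
$\Psi(C)=\ov{\Psi(B)}\notin\R$, by Theorem \ref{ct}(b) and (c).

By the remark after \eqref{first}, the first two equations in
\eqref{gram} locally determine $B$ and $C$ as analytic functions of $A$.
By Lemma \ref{inv}(a) and continuity, the relation
$\Psi(C)=\ov{\Psi(B)}$ persists. So Theorem \ref{ct}(a) shows that near
$H$ the set $\M$ is the graph of an analytic function of the four phases
of $A$.

If $H$ is equivalent to $F_6$, its defect is $4$. By the implicit
function theorem, near $H$ the set $\M$ is an analytic subset of a
connected four-dimensional analytic manifold. The Fourier family provides
points arbitrarily close to $H$ at which $\M$ has dimension $4$. So this
subset has interior points, and is the whole manifold.
\end{proof}

\begin{theorem}\label{surface}
The set of dephased symmetric complex Hadamard matrices of order $6$ is
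the disjoint union of a non-empty compact real-analytic surface and
finitely many isolated points. The isolated points are the matrices
equivalent to $S_6$ and those of conference type. Every point of the
surface is congruent to some $H(a,b,c,g)$.
\end{theorem}

\begin{proof}
We first show that a matrix of conference type is isolated among the
symmetric matrices with $1$'s on the diagonal. Write the off-diagonal
entries of a nearby one as $\ii\varepsilon_{jk}e^{\ii\theta_{jk}}$, where
$[\varepsilon_{jk}]$ is the conference matrix. The real part of the
orthogonality relation of rows $j$ and $k$ is
\[
2\varepsilon_{jk}\sin\theta_{jk}
=\sum_{l\ne j,k}\varepsilon_{jl}\varepsilon_{kl}
\cos(\theta_{jl}-\theta_{kl})=O(\|\theta\|^2).
\]
So $\theta=0$ whenever $\theta$ is small.

Transposition is an analytic involution of $\M$. Hence its fixed set is a
disjoint union of closed analytic submanifolds. At a fixed point $H$ the
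tangent space of $\M$ splits into the eigenspaces $T_+$ and $T_-$, and
the fixed set has dimension $\dim T_+=4-\dim T_-$. Let $H$ not be of
conference type; $F_6$ is an example. By Theorem \ref{main}(b) we may
assume that the pair $(X,\kappa(B))$ of its leading corner is regular.

A vector of $T_-$ varies the dephased corner $A$ antisymmetrically, which
leaves one real parameter. Suppose that $\dot A=0$ and
$\im\dot\kappa=0$. Then $\dot X=0$ and $\dot\kappa=0$, so $\dot B=0$ by
\eqref{first}. Then also $\dot C=-\dot B^T=0$ and $\dot D=0$. Thus
$\dim T_-\le2$, and the fixed set has dimension at least $2$.

On the other hand, a nearby symmetric matrix is determined by its corner
up to finitely many choices. The corner ranges over a three-dimensional
torus and satisfies
\[
(u+(n+6)G+4n-8)^2=4E^2G .
\]
This is not an identity, since $a=b=c=1$ gives $G=-72$ and $E=-108$. So
the dimension is exactly $2$.
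\end{proof}

Thus the two matrices in the real-diagonal theorem of \cite{MS} are the
ones that give rise to isolated points, while $M_6(x)$ is a curve on the
surface. The matrix $D_6$ occurs in both roles, through two non-congruent
symmetric forms. Unlike $M_6(x)$, most of the surface lies outside
Karlsson's family.

\begin{observation}
The matrices with a $2\times2$ Hadamard submatrix form a closed, nowhere
dense subset of the surface.
\end{observation}

\begin{proof}
Every $2\times2$ submatrix lies in the block $A$ or $B$ of some triple.
By Lemma \ref{inv}(a), it suffices to show for a fixed triple that the
symmetric matrices with $u=0$ form a set of dimension at most one, up to
congruence. We may ignore the matrices equivalent to $F_6$.

By \eqref{one}, $u=0$ is the union of the two-dimensional tori
$a=\pm\ii$, $a=-bc$ and their images under relabelling. By \eqref{param}
we also have $G=4$ or $G=(n-2)^2/4$. Neither equation holds at
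$(a,b,c)=(\pm\ii,1,1)$, where $G=-12$, or at $(-1,1,1)$, where $G=8$ and
$n=6$. So $A$ is confined to a set of dimension at most one. This settles
the regular triples. As $u=0$, the others are of type (I).

Only finitely many corners of type (I) have $x_1=1$. For these, rephase
so that the first row of $B$ is $(1,1,1)$ and $X_{12}=X_{13}=1$. The
other two rows are permutations of $(1,y,-y)$ and $(1,z,-z)$. Prescribing
$X_{23}$ is a non-trivial condition on $(y,z)$, so at most one parameter
remains.

Let $x_1>1$. We show that only finitely many $B$ occur for a given $A$.
By Lemma \ref{types}, we may write the columns of $B$ as
$(w,1,\ov\theta)^T$, $(z,1,p)^T$, $(z',1,p)^T$, where
$\theta=X_{21}X_{13}$ and $p=\pm1$. Here $\theta\ne p$, since $x_1<9$.
The relation $X_{13}=\theta X_{12}$ gives $z'=-z$, and then $w=X_{12}$.

By \eqref{fam}, the entries of $D$ are polynomials in $z$. If infinitely
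many $z$ occur, they are all monomials. Indexing by the rows and columns
of $H$, we have $h_{46}(z)=h_{45}(-z)$ and, for certain constants $s_i$,
\[
h_{55}=s_0+s_1z+s_2z^2,\qquad h_{66}=s_0-s_1z+s_2z^2,\qquad
h_{56}=s_0-s_2z^2 .
\]
Exactly one of $s_0,s_2$ is non-zero, and so $s_1=0$. Thus the ratio of
rows $5$ and $6$ takes only the values $\pm1$. By Lemma \ref{fourier},
$H$ is equivalent to $F_6$, which was excluded.
\end{proof}

To sum up, the symmetric complex Hadamard matrices of order $6$ are, up
to equivalence, $S_6$ and the matrices \eqref{fam}. In particular the
family $M_6(x)$ of \cite{MS} admits exactly one further parameter within
the symmetric matrices.

We have not determined the topology of the surface. It would be
interesting to know whether it is connected up to congruence, in analogy
with the connectedness theorem of \cite{CT2}.

\end{document}
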